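# Presburger arithmetic with one parameter is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-parametric Presburger arithmetic allows the coefficients of linear constraints to be polynomials in an unquantified integer $t$. It has been known to be decidable since 1973, and a recent estimate suggested that it might be decidable in 3ExpTime. We prove that its satisfiability, universality and finiteness problems are complete for alternating triply exponential time with polynomially many alternations, one exponential above the class for Presburger arithmetic. We also classify satisfiability for its $\Sigma_k$ fragments, which from $k=3$ onwards are complete for the levels of the doubly exponential hierarchy. Finally, we show that the eventual quasi-polynomials counting the solutions of a formula have doubly exponential degree and quadruply exponential threshold and period, and that all three bounds are tight.

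## 1 Introduction

Questions about integer points often come in families indexed by one integer $t$. Examples are counting the lattice points in the $t$-th dilate of a polytope, finding the Frobenius number of $t,t+1,t+2$, and solving an integer program in which one variable occurs non-linearly. All of these can be phrased in *one-parametric Presburger arithmetic*, $\mathrm{PrA}[t]$. This is the first-order theory of the integers with addition, order and the map $x\mapsto t\cdot x$, where $t$ may not be quantified.

Penzin [21] proved the theory decidable in 1973. Mansutti and Starchak [19] recently gave a quantifier elimination procedure and showed that existential satisfiability is NP-complete. They left the complexity of the full theory open, estimating that it should be elementary and potentially in 3ExpTime. To our knowledge, the best lower bound has been the one inherited from Presburger arithmetic, which is complete for alternating doubly exponential time with polynomially many alternations [2].

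This paper closes the gap. We show that $\mathrm{PrA}[t]$ is complete for alternating *triply* exponential time with polynomially many alternations. In particular, it is not in 3ExpTime unless 3ExpTime = 3NExpTime.

**Bounded quantifier alternation.** Haase [14] showed that the $\Sigma_{k+1}$ fragment of Presburger arithmetic is complete for level $k$ of the weak exponential hierarchy. We prove that the parameter costs nothing for $\Sigma_2$ sentences, whereas satisfiability of $\Sigma_{k+2}$ sentences is complete for level $k$ of the doubly exponential hierarchy.

**Counting functions.** Bogart, Goodrick and Woods [4] proved a conjecture of Woods [24]: the number of solutions of a $\mathrm{PrA}[t]$ formula is eventually a quasi-polynomial in $t$. We determine how large its degree and period can be, and how late it can start.

**Key techniques.** Our upper bounds rest on the idea by which Chistikov, Haase and Mansutti [8] eliminate threshold counting quantifiers. They subdivide a formula by the order of its terms and by residue classes, and bound the number of *homogeneous* terms separately from the constants and moduli. One elimination multiplies the modulus by at most the largest coefficient raised to this number, so this number governs everything else.

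We use the fact that the bound on the number of homogeneous terms does not depend on the coefficients either. Consequently, all relevant integers are below $t^s$ for a doubly exponential $s$ that is *independent of $t$*. Writing them in base $t$ gives a long but shallow Presburger formula. A second application of the same bound, to that formula, controls $t$ itself.

The lower bound turns this growth into a resource. A short formula can use doubly exponentially many coefficients $1+it$, which are pairwise coprime for suitable $t$. One integer then stores a doubly exponentially long sequence of numbers up to $t$. Such a sequence can record a long multiplication, which lets us apply the Chinese remainder theorem again, one exponential higher.

**Further related work.** Bounding quantifiers by polynomials in $t$ is due to Weispfenning [23], Lasaruk and Sturm [18] and Goodrick [12]. The base-$t$ method is due to Chen, Li and Sam [7]. The two were combined in [4], and Section 3 is a quantitative version of that route. Its invariants are in the style of [9, 20, 22], and its treatment of quantifier blocks follows the geometric idea of [11, 15]. The lower bound uses Gödel's $\beta$-function, the multiplication formulae of Fischer and Rabin [10], and the residue encodings and alternation-saving devices of Grädel [13] and Haase [14].

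Among neighbouring theories, counting with two parameters is hard already for a fixed formula [3], and parametric Büchi arithmetic becomes undecidable when $x\mapsto t\cdot x$ is added [17]. Existential Presburger arithmetic with divisibility was recently shown to be NExpTime-complete [1].

## 2 Presburger arithmetic with one parameter

**General notation.** Let $\exp_1(n)=2^n$ and $\exp_{i+1}(n)=2^{\exp_i(n)}$. Intervals consist of integers, and $\|\cdot\|$ is the maximum norm.

**Syntax.** A *term* is an expression $f_1(t)x_1+\dots+f_d(t)x_d+f_0(t)$ with $f_i\in\mathbb Z[t]$. As in [19], a polynomial is written as the list of all its coefficients, in binary. Formulae are built from atoms $\tau<0$, where $\tau$ is a term, using $\neg,\wedge,\vee$ and quantifiers over tuples of variables.

We also allow threshold quantifiers $\exists^{\ge c}\mathbf y$ ("for at least $c$ tuples $\mathbf y$"), with $c\ge1$ in binary. They could be removed as in [16], but our proof handles them directly. The *ordinary* quantifiers are $\exists=\exists^{\ge1}$ and $\forall=\neg\exists\neg$. All our lower bounds use only these.

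**Semantics.** Fixing $t\in\mathbb Z$ turns $\varphi$ into a Presburger formula $\varphi_t$, interpreted over $\mathbb Z$. Let $\mathrm{Par}(\varphi)$ be the set of all $t$ for which $\varphi_t$ is satisfiable. *Satisfiability*, *universality* and *finiteness* ask whether this set is non-empty, equal to $\mathbb Z$, and finite, respectively. For these problems we may assume that $\varphi$ is a sentence.

Let $f_\varphi(t)\in\mathbb N\cup\{\infty\}$ be the number of solutions of $\varphi_t$. We say that $f_\varphi$ has *threshold* $B$, *period* $M$ and *degree* $r$ if, for $t>B$ and on each residue class modulo $M$, it is either constantly $\infty$ or a polynomial of degree at most $r$.

**Parameters of formulae.** We write $|\varphi|$ for the length of $\varphi$ and assume $|\varphi|\ge4$. The *depth* of $\varphi$ is its nesting depth of quantifiers, where a quantifier over a tuple counts once. A $\Sigma_k$ formula is a prenex formula with $k$ alternating, possibly empty, blocks of ordinary quantifiers, the first existential. The $\Pi_k$ formulae are dual.

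**Complexity classes.** A *phase* of an alternating computation is a maximal run of states of the same type, existential or universal. The class $\Sigma_k^{i\mathrm{Exp}}$ allows time $\exp_i(n^{O(1)})$ and $k$ phases, the first existential. The class $\mathrm{3AExp}_{\mathrm{pol}}$ allows time $\exp_3(n^{O(1)})$ and $n^{O(1)}$ phases. It contains 3NExpTime and is closed under complement.

**Known results.** We use the following three facts.

- **Fact A** [5, 14]. Truth of $\Sigma_1$ Presburger sentences is in NP. For fixed $k\ge1$, truth of $\Sigma_{k+1}$ Presburger sentences is $\Sigma_k^{1\mathrm{Exp}}$-complete.
- **Fact B** [19]. From a $\Sigma_1$ formula of $\mathrm{PrA}[t]$ one can compute in exponential time a quantifier-free formula that is equivalent for all $t\ge2$. It may use $\lfloor\tau/t^j\rfloor$, $\tau\bmod f(t)$ and $f(t)\mid\tau$, where $f\in\mathbb Z[t]$ and $\tau\bmod0=\tau$. (It is the disjunction of the outputs of a non-deterministic polynomial-time procedure.)
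- **Fact C** (Brion's theorem [6]). For a rational polytope $P\subseteq\mathbb R^b$, the sum $\sum_{\mathbf y\in P\cap\mathbb Z^b}\mathbf x^{\mathbf y}$ equals the sum, over the vertices of $P$, of the rational generating functions of the integer points in their tangent cones.

## 3 A translation procedure into Presburger arithmetic

This section removes multiplication by $t$, so that $t$ becomes an ordinary free variable.

**Theorem 1.** *Given a sentence $\varphi$ of length $n$, one can compute in time $\exp_2(n^{O(1)})$ a Presburger formula $\Psi(t)$ of depth at most $n+1$ such that $\Psi(t)\Leftrightarrow\varphi_t$ for all $t\ge2$.*

We proceed in four steps. The proofs are in Appendix A.

**Step I: Subdivide by homogeneous terms and residue classes.** A *form* is a homogeneous linear function with integer coefficients. Let $H$ be a finite set of forms and let $B,M\ge1$. Write $\mathbf u\sim_{H,B,M}\mathbf u'$ if

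- $\mathbf u\equiv\mathbf u'\pmod M$, and
- for every $h\in H$, the values $h(\mathbf u)$ and $h(\mathbf u')$ are equal, or both greater than $B$, or both less than $-B$.

A set is *$(H,B,M)$-invariant* if it is a union of classes of this equivalence relation. Invariance is preserved when $H$ or $B$ is enlarged or $M$ is replaced by a multiple.

Let $S\subseteq\mathbb Z^d\times\mathbb Z^b$ be $(H,B,M)$-invariant, with coordinates $(\mathbf z,\mathbf y)$ and fibres $S_{\mathbf z}\subseteq\mathbb Z^b$. Assume that $H$ contains the forms $y_1,\dots,y_b$ and that all its coefficients have absolute value at most $A$. Let $\bar h$ be the vector of $\mathbf y$-coefficients of $h$. A *basis* is a set $I\subseteq H$ of $b$ forms whose vectors $\bar h$ have non-zero determinant $\delta_I$. Given $c\ge1$, put
$$\Delta=b!\,A^b,\quad K=bA\Delta M,\quad R=B+cK,\quad B'=(b+1)\Delta R,\quad M'=M\prod_I|\delta_I|.$$
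Call $\mathbf y\in S_{\mathbf z}$ *anchored* if there is a basis $I$ with $|h(\mathbf z,\mathbf y)|\le R$ for all $h\in I$.

**Claim 2.** *If $S_{\mathbf z}$ has at least $c$ points, then it has at least $c$ anchored points. Every anchored point satisfies $\|\mathbf y\|\le b\Delta(R+dA\|\mathbf z\|)$.*

**Claim 3.** *The set $\{\mathbf z:|S_{\mathbf z}|\ge c\}$ is $(H',B',M')$-invariant for a set $H'$ of at most $|H|^{b+1}$ forms with coefficients of absolute value at most $(b+1)\Delta A$.*

The bound on $|H'|$ involves none of $A,B,M,c$, and this is what makes the next lemma uniform in $t$. Call a set *$s$-simple in base $t$* if it is $(H,B,M)$-invariant with $|H|\le s$, and with $B$, $M$ and the absolute values of all coefficients at most $t^s$. Let
$$\sigma(n,a)=(2n^2)^{(4n)^a}.$$

**Lemma 4.** *If $\varphi$ has length at most $n$ and depth at most $a$, then for every $t\ge2$ the set defined by $\varphi_t$ is $\sigma(n,a)$-simple in base $t$.*

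**Step II: Bound the quantifiers.** Let $\varphi$ have length $n$ and depth $a$. Put $D=7\sigma(n,a)^2$ and fix $e\ge0$; for a sentence we take $e=0$. Restrict each quantifier at nesting level $j\ge1$ to tuples of norm less than $t^{e+jD}$.

**Claim 5.** *For all $t\ge2$, a subformula in the scope of exactly $j$ quantifiers agrees with its restricted version on all assignments of norm less than $t^{e+jD}$.*

**Step III: Expand the thresholds.** Replace each restricted $\exists^{\ge c}\mathbf y\,\psi$ with $c\geq 2$ by a single existential block. It asks for $c$ distinct tuples in the same range, each satisfying $\psi$. This preserves the depth and multiplies the length by at most $2^{O(n^2)}$.

**Step IV: Write the variables in base $t$.** Replace each variable $y$ with range $|y|<t^E$ by $\sum_{i<E}y_it^i$, where the *digits* $y_i$ range over $|y_i|<t$. These sums take exactly the values in the range of $y$.

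**Claim 6.** *Let $\tau<0$ be an atom whose variables are each represented by at most $E$ digits. For $t\ge2$ it is equivalent both to a $\Sigma_1$ and to a $\Pi_1$ Presburger formula in $t$ and the digits. Both can be computed in time polynomial in $|\tau|$ and $E$.*

Replacing all atoms in this way yields $\Psi(t)$. Since $a\le n$, we have $D\le\exp_2(n^{O(1)})$, and Theorem 1 follows.

## 4 Analysis, main results and outline

**Analysis of the procedure.** We now apply Lemma 4 a second time, to $\Psi$ and in base $2$. The set defined by $\Psi$ is $s^*$-simple for
$$s^*=\sigma(|\Psi|,n+1)\le\exp_3(n^{O(1)}).$$
This bound depends on $\Psi$ being shallow. In dimension one, any two integers that exceed $B$ and are congruent modulo $M$ are $\sim_{H,B,M}$-equivalent. This proves the following lemma.

**Lemma 7.** *For every sentence $\varphi$ there are $B,M\le2^{s^*}\le\exp_4(|\varphi|^{O(1)})$ such that $\varphi_t\Leftrightarrow\varphi_{t+M}$ for all $t>B$.*

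**Complexity of the theory.** Our main result says that the resulting decision procedure is optimal.

**Theorem 8.** *Satisfiability, universality and finiteness for $\mathrm{PrA}[t]$ are $\mathrm{3AExp}_{\mathrm{pol}}$-complete under polynomial-time reductions.*

*Proof of the upper bound.* By substituting $t-2$ and $2-t$ for $t$, it suffices to consider $t\ge2$. By Lemma 7, $\varphi$ holds for some such $t$ if and only if it holds for some $t\in[2,2^{s^*+1}]$. It holds for infinitely many if and only if it holds for some $t\in[2^{s^*}+1,2^{s^*+1}]$.

An alternating machine guesses $t$ and evaluates the restricted sentence of Step II along its syntax tree. At $\exists^{\ge c}\mathbf y$ it guesses $c$ distinct tuples and branches universally over them. Quantified numbers have absolute value below $t^{nD}$, so they have $\exp_3(n^{O(1)})$ bits. There are $O(n)$ phases. Finally, $\varphi$ is universal if and only if $\neg\varphi$ is unsatisfiable. ∎

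The lower bound is proved in Section 5. Since existential satisfiability is in NP, it also rules out 3ExpTime quantifier elimination in the language of Fact B, unless $\mathrm{3NExpTime}=\mathrm{3AExp}_{\mathrm{pol}}$.

**Fragments and counting functions.** The next two theorems are proved in Sections 6 and 7.

**Theorem 9.** *Satisfiability of $\Sigma_2$ sentences of $\mathrm{PrA}[t]$ is NExpTime-complete. For every fixed $k\ge1$, satisfiability of $\Sigma_{k+2}$ sentences is $\Sigma_k^{2\mathrm{Exp}}$-complete.*

**Theorem 10.** *For every formula $\varphi$ of length $n$, the function $f_\varphi$ has degree at most $\exp_2(n^{O(1)})$, and threshold and period at most $\exp_4(n^{O(1)})$. Conversely, there are three families of formulae of length $p^{O(1)}$ that require, respectively, degree at least $\exp_2(p)$, period at least $\exp_4(p)$ and threshold at least $\exp_4(p)$.*

## 5 Simulating alternating Turing machines

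Fix $p\ge2$. We carry out one construction in two variants:

- the *flat* variant, with $N=2^p-1$;
- the *nested* variant, with $N=2^{2^p}-1$.

All statements about quantifier prefixes refer to the flat variant only. In both variants, put
$$T=2^N,\qquad L=T^2=4^N,\qquad U=L^2=16^N.$$
The formulae of Steps I–IV are computable in time $p^{O(1)}$. The claims are proved in Appendix B.

We use defined function symbols as follows. Suppose that some total functions have $\Sigma_j$ graphs, with $j\ge1$. A quantifier-free formula $\theta$ using them can be written as $\exists\mathbf v\,(G\wedge\theta')$ and also as $\forall\mathbf v\,(G\to\theta')$. Here $\mathbf v$ names the function values and $G$ is the conjunction of their graphs. Choosing the version that matches the innermost block gives the following rule.

> $(\ast)$ For $k\geq1$, a $\Sigma_k$ formula using such functions translates in polynomial time to a $\Sigma_{k+j-1}$ formula, and a $\Pi_k$ formula to a $\Pi_{k+j-1}$ formula.

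**Step I: Multiply by numbers up to $N$.** This step is classical [10, 13].

**Claim 11.** *There is a Presburger formula $\mu(i,x,z)$ of length $p^{O(1)}$ expressing $0\le i\le N\wedge z=ix$. In the flat variant it is $\Sigma_1$.*

In the flat variant, $N$ is a binary constant. In the nested variant, it is a variable that is existentially quantified at the outermost level and fixed by $\mu(N,0,0)\wedge\neg\mu(N+1,0,0)$.

**Step II: Store sequences of numbers up to $t$.** Call $t$ *good* if it is a positive multiple of $1,\dots,N$. This is expressed by the $\Pi_1$ formula
$$\mathrm{Good}:\quad t\ge1\wedge\forall i,q,w\,\big(\mu(i,q,w)\to\neg(0<t-w<i)\big).$$
For good $t$, let $\beta(u,i)=u\bmod(1+(i+1)t)$ if $0\le i\le N$, and $\beta(u,i)=0$ otherwise. The graph of $\beta$ is $\Sigma_1$, because for $0\le i\le N$ the equation $\beta(u,i)=v$ says
$$\exists q,w,w'\,\big(\mu(i,tq,w)\wedge\mu(i,t,w')\wedge u=q+tq+w+v\wedge0\le v\le t+w'\big).$$
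This is the only place where the construction multiplies by $t$.

**Claim 12.** *If $t$ is good, then every sequence $a_0,\dots,a_N$ in $[0,t]$ equals $\beta(u,0),\dots,\beta(u,N)$ for some $u$.*

**Step III: Divide by numbers up to $U$.** For $g\in\{2,4,16\}$, define
$$\mathrm{Pow}_g(v):\quad\exists u\,\big(\beta(u,0)=1\wedge\beta(u,N)=v\wedge\forall i\,(0\le i<N\to\beta(u,i+1)=g\,\beta(u,i))\big).$$
This formula is $\Sigma_2$ by $(\ast)$. For good $t$ it implies $v=g^N$, and by Claim 12 the converse holds when $g^N\le t$. We may therefore treat $T,L,U$ as variables fixed by
$$\mathrm{Base}:\quad\mathrm{Good}\wedge\mathrm{Pow}_2(T)\wedge\mathrm{Pow}_4(L)\wedge\mathrm{Pow}_{16}(U)\wedge U\le t.$$
Let $\mathrm{rem}(x,m)=x\bmod m$ if $0\le x\le t$ and $1\le m\le U$, and $\mathrm{rem}(x,m)=0$ otherwise.

**Claim 13.** *There is a $\Sigma_2$ formula that defines the graph of $\mathrm{rem}$ whenever $\mathrm{Base}$ holds.*

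**Step IV: Store words of length $L$.** We need $L$ pairwise coprime moduli, indexed by positions. Defining "the $j$-th prime" would cost alternations. Instead we guess a linked list of moduli, coded by three integers $P,X,Z$. Say that $m$ is a *label* of $j$ if
$$\mathrm{lab}(m,j):\quad 0\le j<L<m\le U\wedge\mathrm{rem}(P,m)=0\wedge\mathrm{rem}(X,m)=j.$$
Let $\mathrm{List}$ be the conjunction of the following conditions. The last three are universally quantified over $m,m',j,j',r$.

1. $1\le P\le t\wedge\exists m\,\mathrm{lab}(m,0)$.
2. $\mathrm{lab}(m,j)\wedge j+1<L\to\mathrm{lab}(\mathrm{rem}(Z,m),j+1)$.
3. $\mathrm{lab}(m,j)\wedge\mathrm{lab}(m',j)\to m=m'$.
4. $\mathrm{lab}(m,j)\wedge\mathrm{lab}(m',j')\wedge j\ne j'\wedge2\le r\le U\to\mathrm{rem}(m,r)\ne0\vee\mathrm{rem}(m',r)\ne0$.

By $(\ast)$, this is a conjunction of $\Sigma_2$ and $\Pi_2$ formulae.

**Claim 14.** *Assume $\mathrm{Base}$. If $\mathrm{List}$ holds, then each $j\in[0,L-1]$ has exactly one label $m_j$, the labels are pairwise coprime, and $L^L<\prod_jm_j\le t$. If $t\ge U^L$, then $\mathrm{List}$ holds for some $P,X,Z$.*

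Let $\lambda(j)=m_j$ for $j\in[0,L-1]$, and $\lambda(j)=0$ otherwise. Under $\mathrm{Base}\wedge\mathrm{List}$ this is a total function with a $\Sigma_2$ graph. Write
$$x[j]=\mathrm{rem}(x,\lambda(j)).$$
Every integer $x$ now codes a word $x[0]\cdots x[L-1]$, and $x[j]=0$ for all other $j$. By the Chinese remainder theorem, every word of length $L$ over $[0,L]$ is coded by some $x\in[0,t]$.

**Step V: Describe the computation.** Let $\mathcal M$ be a fixed one-tape alternating machine. Standard modifications, which preserve the number of phases and cost polynomial time, ensure three properties:

- the head never moves left of its starting cell;
- every non-halting configuration has a successor;
- a step with more than one option changes only the state.

Suppose that on input $w$ every branch has at most $k$ phases, the first existential. Choose $p$ so that $|w|$ and the running time are below $T-3$. A configuration is then a word of length $T$ over a fixed alphabet $\Gamma$, with the state attached to the scanned symbol. We may assume $\Gamma\subseteq[0,L]$, with blank $0$. The input starts in cell $1$, so cells $0$ and $T-1$ are always blank.

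For $Q\in\{\exists,\forall\}$, a *$Q$-step* performs a move of $\mathcal M$ if the state is non-halting and of type $Q$. Otherwise it leaves the configuration unchanged. A choice affects only one cell, so there is a relation $\mathrm{Next}_Q\subseteq\Gamma^4$ with the following property. A word $C'$ follows from a reachable configuration $C$ by a $Q$-step if and only if $(C[j-1],C[j],C[j+1],C'[j])\in\mathrm{Next}_Q$ for all $j\in[0,T-1]$. Cells outside $C$ are read as blank.

Let $Q_i=\exists$ for odd $i$ and $Q_i=\forall$ for even $i$. We read the word coded by $x_i$ as $T$ rows of length $T$. Let $\mathrm{Run}_i$ state that, for all $j$,
$$\begin{aligned}
0\le j<L-T&\ \to\ (x_i[j-1],x_i[j],x_i[j+1],x_i[j+T])\in\mathrm{Next}_{Q_i},\\
0\le j<T&\ \to\ x_i[j]=x_{i-1}[L-T+j].
\end{aligned}$$
For $i=1$, the second line is replaced by $|w|+1$ cases describing the initial configuration. For even $k$, let $\mathrm{Acc}$ say that some cell in the last row of $x_k$ carries an accepting state. For odd $k$, let it say that no such cell carries a rejecting state. Finally, put
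$$\begin{aligned}
\mathrm{Game}&:\quad\exists x_1\big(\mathrm{Run}_1\wedge\forall x_2\big(\mathrm{Run}_2\to\exists x_3(\mathrm{Run}_3\wedge\cdots\mathrm{Acc})\big)\big),\\
\Phi_w&:\quad\exists T,L,U,P,X,Z\ (\mathrm{Base}\wedge\mathrm{List}\wedge\mathrm{Game}).
\end{aligned}$$

**Claim 15.** *If $\mathcal M$ accepts $w$, then $\mathrm{Par}(\Phi_w)$ is infinite. Otherwise it is empty. In the flat variant, $\Phi_w$ can be written as a $\Sigma_{k+2}$ sentence.*

### Proof of the lower bound in Theorem 8

Use the nested variant, in which $T=\exp_3(p)/2$. For a language in $\mathrm{3AExp}_{\mathrm{pol}}$, both $p$ and $k$ are polynomial in $|w|$, so $\Phi_w$ is computable in polynomial time. By Claim 15, $w$ is accepted if and only if $\Phi_w$ is satisfiable. It is rejected if and only if $\mathrm{Par}(\Phi_w)$ is finite, and also if and only if $\neg\Phi_w$ is universal. The class is closed under complement, so all three problems are hard for it. ∎

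## 6 Bounding quantifier alternation

Section 3 turns a $\Sigma_{k+2}$ sentence into an exponentially long $\Sigma_{k+2}$ Presburger formula. This is one block too many for Theorem 9. We save that block by eliminating the innermost quantifiers before introducing digits.

### Proof of Theorem 9

Hardness for $\Sigma_2$ follows from Fact A. For $k\ge1$ it follows from Claim 15 in the flat variant, in which $T=\exp_2(p)/2$.

For the upper bounds, fix $k\ge0$ and let $\varphi$ be a $\Sigma_{k+2}$ sentence of length $n$. As in Section 4, we consider only $t\ge2$. The depth is fixed, so $D\le2^{n^{O(1)}}$. By Claim 5, we may restrict the first $k+1$ blocks and leave the last block unrestricted. Let $\theta(\mathbf z)$ be the subformula starting at the last block. Only assignments with $\|\mathbf z\|<t^{(k+1)D}$ matter.

Suppose that $\theta$ is existential; otherwise apply the following to $\neg\theta$. Fact B gives an equivalent quantifier-free formula $\theta'$ of length $m\le2^{n^{O(1)}}$. Work through its divisions, remainders and divisibilities from the inside out. For each one, with argument $\tau$ and divisor $f(t)$, introduce variables $q,r$ and the quantifier-free definition
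$$\big(f(t)=0\wedge q=0\wedge r=\tau\big)\ \vee\ \big(\tau=f(t)q+r\wedge0\le r<|f(t)|\big).$$
Replace the occurrence by $q$, by $r$ or by $r=0$, as appropriate. Call the resulting formula $\theta''$, the new variables $\mathbf v$, and the conjunction of the definitions $G$.

For each $\mathbf z$ there is exactly one $\mathbf v$ satisfying $G$. If all earlier variables have absolute value below $t^E$, then the next pair has absolute values below $t^{E+2m+2}$. Hence $\|\mathbf v\|<t^{(k+1)D+m(2m+2)}$. So $\theta$ may be replaced by $\forall\mathbf v\,(G\to\theta'')$, with $\mathbf v$ restricted to this range. This quantifier merges with block $k+1$.

We now have a sentence with $k+1$ restricted blocks, whose length and exponents are at most $2^{n^{O(1)}}$. Apply Step IV of Section 3, choosing in Claim 6 the versions that merge with the last block. Then quantify $t\ge2$ existentially. The result is a $\Sigma_{k+1}$ Presburger sentence, computable in exponential time. By Fact A, it can be decided in NExpTime if $k=0$, and in $\Sigma_k^{2\mathrm{Exp}}$ if $k\ge1$. ∎

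## 7 Counting solutions

The subdivision of Section 3 also determines the exact size of each fibre. The following lemma is proved in Appendix C.

**Lemma 16.** *In the setting of Claim 3, let $d=c=1$ and suppose that all fibres are finite. Then for $z>B'$, the function $z\mapsto|S_z|$ is a polynomial on each residue class modulo $M'$.*

### Proof of Theorem 10

**Upper bounds.** Lemma 7 covers sentences, so let $\varphi(\mathbf x)$ have $d\ge1$ free variables. Put $\chi(u)=\exists\mathbf x\,(\varphi(\mathbf x)\wedge\|\mathbf x\|\ge u)$. Then $f_\varphi(t)=\infty$ exactly when $\forall u\,\chi$ holds, and Lemma 7 applies to this sentence.

By Lemma 4, $\chi_t$ defines an $s$-simple set for some $s\le\exp_2(n^{O(1)})$ independent of $t\ge2$. If this set contains some $u>t^s$, it is unbounded above. So whenever $f_\varphi(t)$ is finite, it equals
$$g(t)=\big|\{\mathbf x:\varphi_t(\mathbf x),\ \|\mathbf x\|<t^{s+1}\}\big|\le(2t^{s+1})^d.$$

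Apply Steps II–IV of Section 3 to $\varphi$ with $e=s+1$, writing the free variables in digits too. Require $t\ge2$, and require the digits of each free variable to be all non-negative or all non-positive. This makes their representation unique. We obtain a Presburger formula of length $\exp_2(n^{O(1)})$ and depth at most $n+1$ whose fibre over $t\geq 2$ has exactly $g(t)$ points.

By Lemma 4 in base $2$ and estimate (2) in its proof, the numbers $B',M'$ for this formula are at most $\exp_4(n^{O(1)})$. By Lemma 16 they are a threshold and a period for $g$. The growth bound on $g$ limits its degree to $(s+1)d$. To combine $g$ with the sentence $\forall u\,\chi$, take the larger threshold and the product of the periods.

**Lower bounds.** Use the nested variant of Section 5, in which $N+1=\exp_2(p)$ and $2^L\ge\exp_4(p)$.

*Degree.* Consider $\mathrm{Good}\wedge x\ge0\wedge\forall u\,(0<u\le x\to\exists i\ \beta(u,i)\ne0)$. For good $t$ the moduli of $\beta$ are pairwise coprime, so this formula has exactly $\prod_{i=0}^N(1+(i+1)t)$ solutions. This polynomial has degree $N+1$.

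*Period.* The sentence $\exists T,L,U\,(\mathrm{Base}\wedge\forall m\ \mathrm{rem}(t,m)=0)$ holds exactly for the positive multiples of $\mathrm{lcm}(1,\dots,U)$. Every period is a multiple of this number, which exceeds $L^L$ by Claim 14.

*Threshold.* By Claim 14, the sentence $\exists T,L,U,P,X,Z\,(\mathrm{Base}\wedge\mathrm{List})$ fails at the good number $L!<L^L$. For any $M\geq1$, it holds at $L!\,(1+jM)$ for all large $j$. A polynomial that takes the value $1$ infinitely often is constant, so every threshold is at least $L!\ge2^L$. ∎

## 8 Conclusion

We have determined the complexity of one-parametric Presburger arithmetic and of satisfiability for its $\Sigma_k$ fragments, and the worst-case degree, threshold and period of its counting functions. The upper and lower bounds both come from the number of homogeneous terms. Without the parameter, this number governs the bit length of a modulus. With the parameter, it governs the degree of a modulus, and each of its base-$t$ digits can hold an arbitrarily large integer.

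Theorem 9 dually classifies universality for $\Pi_k$ sentences. We have not classified satisfiability for $\Pi_k$ sentences with $k\ge2$, where $t$ is the only outermost existential choice. Extending Section 5 to that case would require storing the list of moduli and the first phase of the computation in $t$ itself.

## A Deferred proofs from Section 3

Throughout, note that $\Delta$ bounds the absolute value of every minor of the matrix with rows $\bar h$, $h\in H$.

**Proof of Claim 2.** For $\mathbf y\in S_{\mathbf z}$, let $J(\mathbf y)=\{h\in H:|h(\mathbf z,\mathbf y)|\le R\}$. The *rank* of $\mathbf y$ is the rank of $\{\bar h:h\in J(\mathbf y)\}$, so the anchored points are those of rank $b$. If all points are anchored, the first assertion is immediate. Otherwise, choose a non-anchored $\mathbf y\in S_{\mathbf z}$ of largest rank.

By Cramer's rule there is a non-zero $\mathbf v\in\mathbb Z^b$ with $\|\mathbf v\|\le\Delta$ and $\bar h\cdot\mathbf v=0$ for all $h\in J(\mathbf y)$. Some coordinate form $g$ has $\bar g\cdot\mathbf v\ne0$, so $g\notin J(\mathbf y)$. Choose the sign of $\mathbf v$ so that $\bar g\cdot\mathbf v$ and $g(\mathbf z,\mathbf y)$ have opposite signs.

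Consider the points $\mathbf y_i=\mathbf y+iM\mathbf v$ for $i\geq0$. The forms in $J(\mathbf y)$ are constant on them. Every other form changes by at most $K\le R$ per step. As $g$ moves towards zero, there is a least $i\ge1$ such that some $h\notin J(\mathbf y)$ has $|h(\mathbf z,\mathbf y_i)|\le R$.

Up to index $i-1$, all forms outside $J(\mathbf y)$ have absolute value above $R$, and so they keep their signs. At $\mathbf y_i,\dots,\mathbf y_{i+c-1}$ they still have these signs, and their absolute values exceed $R-cK=B$. By invariance, these $c$ points lie in $S_{\mathbf z}$.

The value of $h$ is affine in the index and keeps its sign. Its absolute value decreases from index $i-1$ to $i$, so it remains at most $R$ at all $c$ points. Moreover $\bar h\cdot\mathbf v\ne0$, so these points have larger rank than $\mathbf y$. By the choice of $\mathbf y$, they are anchored.

For the norm bound, write the forms of an anchoring basis as $F\mathbf z+G\mathbf y$. Then $\|G\mathbf y\|\le R+dA\|\mathbf z\|$, and the entries of $G^{-1}$ have absolute value at most $\Delta$. ∎

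**Proof of Claim 3.** For each basis $I$ and each $g\in H$, Cramer's rule gives integers $\alpha_h$ with $|\alpha_h|\le\Delta$ and a form $g_I$ in $\mathbf z$ alone such that
$$\delta_I\,g(\mathbf z,\mathbf y)=\sum_{h\in I}\alpha_h\,h(\mathbf z,\mathbf y)+g_I(\mathbf z).\tag{1}$$
Let $H'$ consist of all the $g_I$. It satisfies the stated bounds.

Let $\mathbf z\sim_{H',B',M'}\mathbf z'$. By Claim 2 and symmetry, it suffices to inject the anchored points of $S_{\mathbf z}$ into $S_{\mathbf z'}$. Given an anchored $\mathbf y$, choose an anchoring basis $I$, write its forms as $F\mathbf z+G\mathbf y$, and put
$$\mathbf y'=\mathbf y-G^{-1}F(\mathbf z'-\mathbf z).$$
Since $M\delta_I$ divides $\mathbf z'-\mathbf z$, the vector $\mathbf y'$ is integral and congruent to $\mathbf y$ modulo $M$.

The forms in $I$ take the same values at $(\mathbf z,\mathbf y)$ and $(\mathbf z',\mathbf y')$. So for any $g\in H$, the sum in (1) has the same value at both points, of absolute value at most $b\Delta R$. There are two cases.

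- If $g_I(\mathbf z)=g_I(\mathbf z')$, then $g$ has the same value at both points.
- Otherwise $g_I(\mathbf z)$ and $g_I(\mathbf z')$ have the same sign and absolute values above $(b+1)\Delta R$. Then the two values of $g$ have the same sign and absolute values above $\Delta R/|\delta_I|\ge R$.

Thus $(\mathbf z,\mathbf y)\sim_{H,R,M}(\mathbf z',\mathbf y')$. Since $R\geq B$, we get $\mathbf y'\in S_{\mathbf z'}$.

Suppose that $\mathbf y_1$ and $\mathbf y_2$ have the same image. Then $(\mathbf z,\mathbf y_1)\sim_{H,R,M}(\mathbf z,\mathbf y_2)$. The forms of a basis anchoring $\mathbf y_1$ therefore agree at these two points, so $\mathbf y_1=\mathbf y_2$. ∎

**Proof of Lemma 4.** We use induction on $a$. Every polynomial in $\varphi$ has absolute value at most $2^nt^n\le t^{2n}$, so atoms are $2n$-simple. A Boolean combination of at most $n$ sets that are $s$-simple is $ns$-simple: take the union of the sets $H$, the largest $B$ and the product of the moduli. This settles $a=0$.

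Now apply a quantifier $\exists^{\ge c}\mathbf y$ to an $s$-simple set, where $s\ge n\ge4$. After adding the coordinate forms we have $|H|\le2s$, and we may take $A=t^s$. Since $b\le n$, $c\le2^n$ and $t\ge2$,
$$\Delta\le t^{2s^2},\quad K\le t^{3s^2},\quad R\le t^{4s^2},\quad B'\le t^{7s^2},\quad M'\le t^{s+2s^2(2s)^n}.\tag{2}$$
The set $H'$ has at most $(2s)^{n+1}$ forms, with coefficients of absolute value at most $t^{3s^2}$. By Claim 3, the resulting set is $(2s)^{n+2}$-simple.

A formula of depth at most $a+1$ is a Boolean combination of at most $n$ atoms and quantified formulae with bodies of depth at most $a$. For $s=\sigma(n,a)$ we have
$$n(2s)^{n+2}\le s^{2n+5}\le s^{4n}=\sigma(n,a+1),$$
which completes the induction. ∎

**Proof of Claim 5.** We use structural induction. Only the case $\exists^{\ge c}\mathbf y\,\psi(\mathbf z,\mathbf y)$ needs an argument. By Lemma 4, $\psi_t$ defines an $s$-simple set for $s=\sigma(n,a)$. Let $E=e+jD$ and $\|\mathbf z\|<t^E$. By Claim 2 and (2), if there are $c$ witnesses, then there are $c$ witnesses with
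$$\|\mathbf y\|\le t^{s+2s^2}\big(t^{4s^2}+t^{2s+E}\big)<t^{E+7s^2}=t^{E+D}.$$
On assignments of norm below $t^{E+D}$, the formula $\psi$ agrees with its restricted version by the induction hypothesis. ∎

**Proof of Claim 6.** After substituting the digits, $\tau=\sum_{i=0}^m\ell_it^i$, where $m\le E+|\tau|$ and each $\ell_i$ is an integer affine function of the digits. Let $C$ be the sum of the absolute values of all integer coefficients of the polynomials in $\tau$. Each of these coefficients contributes at most once to $\ell_i$, so $|\ell_i|\le C(t-1)$.

Define integer carries by $\kappa_0=0$ and
$$0\le\ell_i+\kappa_i-t\kappa_{i+1}<t\qquad(0\le i\le m).\tag{3}$$
They are unique, and $|\kappa_i|\le C$ by induction. Multiplying the middle expression in (3) by $t^i$ and summing gives $0\le\tau-\kappa_{m+1}t^{m+1}<t^{m+1}$. Hence $\tau<0$ if and only if $\kappa_{m+1}<0$.

It remains to express the products $t\kappa_i$. Take the least $r$ with $C<2^r$. The pairs $(\kappa,t\kappa)$ with $|\kappa|<2^r$ are exactly the sums $\sum_{j<r}2^j(\varepsilon_j,\eta_j)$ with each $(\varepsilon_j,\eta_j)\in\{(0,0),(1,t),(-1,-t)\}$. This is a Presburger condition, and quantifying the new variables existentially gives the $\Sigma_1$ formula. For the $\Pi_1$ formula, negate the $\Sigma_1$ formula for $-\tau-1<0$. ∎

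## B Deferred proofs from Section 5

**Proof of Claim 11.** In the flat variant, state that $(i,z)=\sum_{j<p}2^j(\varepsilon_j,\eta_j)$ for some pairs $(\varepsilon_j,\eta_j)\in\{(0,0),(1,x)\}$.

In the nested variant, let $\mu_0$ state that $(i,z)\in\{(0,0),(1,x)\}$. Suppose that $\mu_j$ handles the multipliers in $[0,F-1]$, where $F=2^{2^j}$. The numbers $i_1i_2+i_3+i_4$ with $i_1,\dots,i_4\in[0,F-1]$ are exactly those in $[0,F^2-1]$. So let $\mu_{j+1}$ assert the existence of values such that $i=i'+i_3+i_4$, $z=z_1+z_3+z_4$, and $\mu_j$ holds on each of
$$(i_1,i_2,i'),\quad(i_2,x,z_2),\quad(i_1,z_2,z_1),\quad(i_3,x,z_3),\quad(i_4,x,z_4).$$
The last condition needs only one copy of $\mu_j$, under a universal quantifier ranging over these five triples. Thus $\mu=\mu_p$ has polynomial length. ∎

**Proof of Claim 12.** Let $1\le i<j\le N+1$. A common divisor of $1+it$ and $1+jt$ divides $j(1+it)-i(1+jt)=j-i$. Since $t$ is good, it then divides $t$, and hence $1$. So the moduli are pairwise coprime. They all exceed $t$, and the Chinese remainder theorem applies. ∎

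**Proof of Claim 13.** The condition $0\le x\le t\wedge1\le m\le U$ is quantifier-free. When it fails, require $r=0$. When it holds, require $0\le r<m$ and the existence of $q,u,u'$ such that
$$\beta(u,0)=\beta(u',0)=0,\qquad\beta(u,N)=m,\qquad\beta(u',N)=x-r,$$
and, for all $i\in[0,N-1]$,
$$\bigvee_{\alpha=0}^{16}\big(\beta(u,i+1)=17\beta(u,i)+\alpha\ \wedge\ \beta(u',i+1)=17\beta(u',i)+\alpha q\big).$$
This formula is $\Sigma_2$ by $(\ast)$. If it holds, then $\beta(u',i)=q\,\beta(u,i)$ by induction on $i$. Hence $x=qm+r$, and $r=x\bmod m$.

Conversely, let $r=x\bmod m$, $q=\lfloor x/m\rfloor$ and $a_i=\lfloor m/17^{N-i}\rfloor$. Then $a_0=0$, because $m\le16^N$. Also $0\le a_i\le m\le t$ and $0\le qa_i\le x\le t$. By Claim 12, the sequences $(a_i)$ and $(qa_i)$ have codes $u$ and $u'$, and these satisfy the formula. ∎

**Proof of Claim 14.** Conditions 1 and 2 give each $j$ a label by induction, and condition 3 makes it unique. Labels are at most $U\le t$, so condition 4 says that they are pairwise coprime. They all exceed $L$ and divide $P\in[1,t]$. This gives the bounds on their product.

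For the second assertion, note that $L\ge64$. Chebyshev's bound $\pi(x)\ge x/(2\log_2x)$ gives $\pi(L^2)\ge2L$. So there are primes
$$U\ge m_0>m_1>\dots>m_{L-1}>L.$$
Let $P=\prod_jm_j\le U^L\le t$. Choose $X,Z\in[0,P-1]$ with $X\equiv j\pmod{m_j}$ for all $j$, and $Z\equiv m_{j+1}\pmod{m_j}$ for $j<L-1$. A product of two of these primes exceeds $U$, so the divisors of $P$ in $[L+1,U]$ are exactly the $m_j$. Hence $\mathrm{lab}(m,j)$ holds exactly when $m=m_j$, and all four conditions follow. ∎

**Proof of Claim 15.** Assume $\mathrm{Base}\wedge\mathrm{List}$. Let $C$ be the initial configuration if $i=1$, and otherwise the last row of $x_{i-1}$. Suppose that $C$ is reachable. By induction on the rows, $\mathrm{Run}_i$ holds exactly when the rows of $x_i$ start at $C$ and proceed by $Q_i$-steps. Windows that cross the end of a row read only a blank from the neighbouring row, as required. Every such sequence of rows has a code.

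As the running time is below $T-3$, each such sequence completes the $i$-th phase, unless the machine has already halted. It then repeats its last configuration. Thus the quantifier on $x_i$ ranges over exactly the possible ways of playing that phase, and the last row of $x_k$ is halting. It follows that $\mathrm{Game}$ holds if and only if $\mathcal M$ accepts $w$.

By Claim 14, $\mathrm{Base}\wedge\mathrm{List}$ is satisfiable for every good $t\ge U^L$. This proves the assertions about $\mathrm{Par}(\Phi_w)$.

It remains to count blocks. The universal quantifier of $\mathrm{Run}_i$ occurs positively for odd $i$ and negatively for even $i$. In prenex form it therefore joins block $i+1$. The quantifier of $\mathrm{Acc}$ joins block $k+1$. So $\mathrm{Game}$ is a $\Sigma_{k+1}$ formula using $\mathrm{rem}$ and $\lambda$, and it is $\Sigma_{k+2}$ by $(\ast)$. The other conjuncts of $\Phi_w$ are $\Sigma_3$, and $k\ge1$. ∎

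## C Deferred proof from Section 7

**Proof of Lemma 16.** Fix $z_0>B'$ and put $z_l=z_0+lM'$ for $l\in\mathbb N$. The set $S$ is a finite disjoint union of $\sim_{H,B,M}$-classes, so it suffices to count the points of one class over $z_l$. We may assume that this count is non-zero for some $l$.

Over $z_l$, the class is then $P_l\cap(\boldsymbol\rho+M\mathbb Z^b)$ for a fixed $\boldsymbol\rho$. The polyhedron $P_l$ is given by one constraint for each $h\in H$, namely $h(z_l,\mathbf y)=e_h$, $h(z_l,\mathbf y)\ge e_h$ or $h(z_l,\mathbf y)\le e_h$, with $|e_h|\le B+1\le R$. The recession cone of this system is rational and independent of $l$. It is trivial, because some fibre of the class is finite and non-empty. Hence every $P_l$ is a polytope.

Every vertex of $P_l$ is the solution $\mathbf v_I(l)$ of the equations $h(z_l,\mathbf y)=e_h$, $h\in I$, for some basis $I$. Since $M\delta_I$ divides $M'$,
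$$\mathbf v_I(l)=\mathbf v_I(0)+lM\mathbf w_I\qquad\text{for some }\mathbf w_I\in\mathbb Z^b.$$
Apply (1) at $(z_l,\mathbf v_I(l))$ to any $g\in H$.

- If $g_I$ is the zero form, the value of $g$ does not depend on $l$.
- Otherwise $|g_I(z_l)|>B'$, with a sign independent of $l$. So the value of $g$ has constant sign and absolute value above $R\ge|e_g|$.

Thus neither the feasibility of $\mathbf v_I(l)$ nor its set of tight constraints depends on $l$. The vertices of $P_l$ therefore correspond bijectively to those of $P_0$, and corresponding tangent cones differ by the translation $lM\mathbf w_I$.

Substitute $\mathbf y=\boldsymbol\rho+M\mathbf y'$ and choose one basis for each vertex. By Fact C, the generating function of the integer points $\mathbf y'$ is
$$\sum_I\mathbf x^{l\mathbf w_I}F_I(\mathbf x),$$
where the rational functions $F_I$ do not depend on $l$. Set $x_j=\mathrm e^{\varepsilon\gamma_j}$, for a generic vector $\boldsymbol\gamma$ such that no denominator vanishes identically. The number of points is the constant term of the Laurent expansion at $\varepsilon=0$. Each $F_I$ has at most a pole of finite order there, and the Taylor coefficients of $\mathrm e^{\varepsilon l\,\boldsymbol\gamma\cdot\mathbf w_I}$ are polynomials in $l$. So the constant term is a polynomial in $l$, and hence in $z_l$. ∎
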